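\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\ric}{\textnormal{Ric}}
\newcommand{\diam}{\textnormal{Diam}}
\newcommand{\dgh}{d_{\textnormal{GH}}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of geometric stability]
{A short proof of geometric stability for complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two cohomologous K\"ahler metrics $\omega$ and $\omega'$ on a
compact manifold, with volume densities bounded in $L^p$ for some $p>1$.
Guo, Song and Sturm proved that if $\omega$ has a lower Ricci bound and the
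two volume measures are close in $L^1$, then distances for $\omega'$ can
exceed those for $\omega$ only by a small amount. We give a short proof,
which also yields a H\"older rate. The main observation is that on the unit
tangent bundle of $\omega$, the mean square of $|\xi|_{\omega'}-1$ is at
most the $L^1$-distance between the normalized volume measures. The proof
does not use the segment inequality, relative volume comparison or the
Schwarz lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$, and fix a
K\"ahler metric $\theta$ on it. Given $p>1$ and $K>0$, we write
$\cK_\theta(p,K)$ for the family of smooth K\"ahler metrics
$\omega=\theta+\ddbar\varphi$ with
$$
\left\|\frac{\omega^n}{\theta^n}\right\|_{L^p(X,\theta^n)}\leq K,
$$
and $d_\omega$ for the Riemannian distance of $\omega$. By the work of
Ko\l odziej \cite{Kol1,Kol2}, the normalized potentials of these metrics are
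uniformly bounded, and they vary continuously in $L^\infty$ when $\omega^n$
varies in $L^1$. Guo, Song and Sturm \cite{GSS1} recently found the
counterpart of this continuity for $d_\omega$. The purpose of this note is
to give a simpler proof of their theorem.

\subsection{Main results}
We prove \cite[Theorem 1.1]{GSS1} in the following quantitative form.

\begin{theorem}\label{thm:main}
For every $\Lambda\geq0$ there are constants $C=C(X,\theta,p,K,\Lambda)>0$
and $\gamma=\gamma(X,\theta,p,K)>0$ with the following property. If
$\omega,\omega'\in\cK_\theta(p,K)$ and $\ric(\omega)\geq-\Lambda\omega$, then
\begin{equation}\label{main}
d_{\omega'}(x,y)\leq d_\omega(x,y)
+C\,\|(\omega')^n-\omega^n\|_{L^1(X)}^{\gamma}
\qquad(x,y\in X).
\end{equation}
In particular, for any $\epsilon>0$, we have $d_{\omega'}<d_\omega+\epsilon$
on $X\times X$ as soon as
$\|(\omega')^n-\omega^n\|_{L^1(X)}<\delta:=(\epsilon/C)^{1/\gamma}$.
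\end{theorem}

Nothing is assumed about the curvature of $\omega'$. When both metrics have
a lower Ricci bound, their roles can be exchanged, and we recover
\cite[Corollary 1.1]{GSS1} with the same rate.

\begin{corollary}\label{cor:main}
If, in addition, $\ric(\omega')\geq-\Lambda\omega'$, then
$$
\dgh((X,\omega),(X,\omega'))\leq\sup_{X\times X}|d_{\omega'}-d_\omega|
\leq C\,\|(\omega')^n-\omega^n\|_{L^1(X)}^{\gamma}.
$$
\end{corollary}

We refer to \cite{GSS1} for applications to K\"ahler currents and the
K\"ahler-Ricci flow, and to \cite{GSS2} for extensions to klt spaces. These
are not revisited here.

\subsection{Relation to earlier work}
As in \cite{GSS1}, we first compare the two distances on average, and then
pass to a pointwise bound using the H\"older estimate of Ko\l odziej and Li
(Theorem \ref{thm:holder}). This plan, and the idea of playing the
cohomological trace identity against the AM-GM inequality, are due to Guo,
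Song and Sturm. The other ingredients of their proof are avoided as follows.

\begin{enumerate}
\item In \cite[Sections 3 and 4]{GSS1}, the deviation of $\omega'$ from
$\omega$ is measured by $\sum_j|\lambda_j-1|$, where $\lambda_j$ are the
relative eigenvalues. Controlling it takes a pointwise inequality, proved by
case analysis, compactness and Taylor expansion. We work instead with the
length $|\xi|_{\omega'}$ of an $\omega$-unit vector $\xi$. Its second moment
equals $1$ and its first moment is almost $1$, so it suffices to expand a
square (Lemma \ref{lem:moment}).

\smallskip

\item This estimate lives on the unit tangent bundle, whose measure is
preserved by the geodesic flow. It can therefore be integrated along
geodesics directly (Lemma \ref{lem:average}), without the segment inequality
of Cheeger and Colding \cite{CC}. From comparison geometry we need only the
upper bound for the Jacobian of the exponential map.

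\smallskip

\item In \cite[Section 5]{GSS1}, the pointwise bound is obtained on
$\omega$-balls, which calls for both the Schwarz lemma and the Bishop-Gromov
theorem. We use balls of the fixed metric $\theta$. Then only the scalar
bound $\omega^n\geq c\theta^n$ is needed, and it follows from the second
derivative test (Lemma \ref{lem:density}).
\end{enumerate}

These devices have precedents. The average length of unit vectors with
respect to a second metric was used by Katok \cite{Ka} in the study of
entropy. The combination of Liouville's theorem with volume comparison goes
back to Colding \cite{Co1,Co2}. The test function in Lemma
\ref{lem:density} is a standard one, and a parabolic version occurs in
\cite[Lemma 8.1]{GSS1}. We also mention the preprint \cite{Pre}, where a
quantitative distance estimate for K\"ahler metrics with the same normalized
volume form is derived from the segment inequality and the length error
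$\max_j|\sqrt{\lambda_j}-1|$.

\section{Basic estimates for complex Monge-Amp\`ere equations}

Rescaling all the metrics by one fixed factor, we may assume that
$\int_X\theta^n=1$. Then $\omega^n$ is a probability measure for each
K\"ahler metric $\omega\in[\theta]$. We use the convention
$\ric(\omega)=-\ddbar\log\omega^n$.

We quote one result on the Monge-Amp\`ere equation, which is also an input
in \cite{GSS1}. The first bound below is Ko\l odziej's $L^\infty$-estimate
\cite{Kol1}. The second was deduced by Li
\cite[Theorem 4.1 and Corollary 4.2]{Li} from the H\"older continuity of the
potential \cite{Kol3,DDG}.

\begin{theorem}\label{thm:holder}
There are $H>0$ and $\beta\in(0,1)$, depending only on $X,\theta,p,K$, such
that every $\omega=\theta+\ddbar\varphi\in\cK_\theta(p,K)$ satisfies
\begin{equation}\label{holder}
\sup_X\varphi-\inf_X\varphi\leq H,\qquad
d_\omega(x,y)\leq H\,d_\theta(x,y)^\beta\quad(x,y\in X).
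\end{equation}
\end{theorem}

In particular, $\diam(X,\omega)\leq D:=H\,\diam(X,\theta)^\beta$. A lower
Ricci bound also keeps the volume density away from zero.

\begin{lemma}\label{lem:density}
If $\omega\in\cK_\theta(p,K)$ and $\ric(\omega)\geq-\Lambda\omega$, then
$\omega^n\geq c\,\theta^n$ for some $c=c(X,\theta,p,K,\Lambda)>0$.
\end{lemma}

\begin{proof}
Fix $A\geq1$ with $\ric(\theta)\leq(A-1)\theta$, and let
$u=\log(\omega^n/\theta^n)+A\varphi$. Then
$$
\ddbar u=\ric(\theta)-\ric(\omega)+A(\omega-\theta)
\leq(A+\Lambda)\omega-\theta.
$$
At a minimum point of $u$ the left side is nonnegative, so
$(A+\Lambda)\omega\geq\theta$ there. Hence
$\min_Xu\geq-n\log(A+\Lambda)+A\inf_X\varphi$, and by \eqref{holder} we can
take $c=(A+\Lambda)^{-n}e^{-AH}$.
\end{proof}

\section{An integral estimate on the unit tangent bundle}

Let $\omega,\omega'\in[\theta]$ be K\"ahler metrics, and set
$$
P=\frac{(\omega')^n}{\omega^n},\qquad
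q=\|(\omega')^n-\omega^n\|_{L^1(X)}=\int_X|P-1|\,\omega^n\leq2.
$$
Denote by $S_x\subset T_xX$ the unit sphere of $\omega$, and by $\sigma_x$
its rotation invariant probability measure. The unit tangent bundle
$SX=\bigcup_xS_x$ carries the Liouville probability measure
$d\nu=d\sigma_x\,\omega^n(x)$. The next lemma requires neither a curvature
bound nor an $L^p$ bound.

\begin{lemma}\label{lem:moment}
We have
$$
\int_{SX}\bigl(|\xi|_{\omega'}-1\bigr)^2\,d\nu(\xi)\leq q.
$$
\end{lemma}

\begin{proof}
Choose complex linear coordinates on $T_xX$ in which
$|\xi|_\omega^2=\sum_j|\xi_j|^2$ and
$|\xi|_{\omega'}^2=\sum_j\lambda_j|\xi_j|^2$. On $S_x$, each $|\xi_j|^2$ has
mean $1/n$ by symmetry, and
$|\xi|_{\omega'}\geq\sum_j\sqrt{\lambda_j}\,|\xi_j|^2$ by Cauchy-Schwarz.
Since $P=\prod_j\lambda_j$, these facts and the AM-GM inequality give
\begin{align*}
\int_{S_x}|\xi|_{\omega'}^2\,d\sigma_x
&=\frac1n\sum_j\lambda_j=\frac{\omega'\wedge\omega^{n-1}}{\omega^n},\\
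\int_{S_x}|\xi|_{\omega'}\,d\sigma_x
&\geq\frac1n\sum_j\sqrt{\lambda_j}\geq P^{\frac1{2n}}
\geq\min(1,P)=\frac{1+P-|P-1|}{2}.
\end{align*}
We integrate against $\omega^n$. As $[\omega']=[\omega]$, both
$\omega'\wedge\omega^{n-1}$ and $P\omega^n$ have total mass $1$, and so
$$
\int_{SX}|\xi|_{\omega'}^2\,d\nu=1,\qquad
\int_{SX}|\xi|_{\omega'}\,d\nu\geq1-\frac q2.
$$
The lemma follows by expanding the square.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\omega,\omega'$ be as in Theorem \ref{thm:main}, and put
$$
v=d_{\omega'}-d_\omega,\qquad v_+=\max(v,0).
$$
For $\xi\in S_x$, let $c_\xi(t)=\exp_x(t\xi)$ be the corresponding
$\omega$-geodesic, and let $\ell(\xi)\leq D$ be the last time up to which it
is minimizing. We recall two textbook facts; see
\cite[Chapters III and VII]{Ch}.

\begin{itemize}
\item \emph{Liouville's theorem.} For each $s$, the map
$\xi\mapsto\dot c_\xi(s)$ of $SX$ preserves $\nu$.

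\smallskip

\item \emph{Bishop's inequality.} The polar coordinates
$(t,\xi)\mapsto c_\xi(t)$, with $\xi\in S_x$ and $0<t<\ell(\xi)$,
parametrize $X$ up to a null set. In these coordinates
$\omega^n=\cJ(t,\xi)\,dt\,d\sigma_x(\xi)$, and the bounds
$\ric(\omega)\geq-\Lambda\omega$ and $t\leq D$ imply
$\cJ\leq\cJ_0$ for a constant $\cJ_0=\cJ_0(n,\Lambda,D)$.
\end{itemize}

\begin{lemma}\label{lem:average}
We have
$$
\int_X\int_Xv_+(x,y)^2\,\omega^n(y)\,\omega^n(x)\leq\cJ_0D^3q.
$$
\end{lemma}

\begin{proof}
Let $\xi\in S_x$ and $0<t<\ell(\xi)$. Then $d_\omega(x,c_\xi(t))=t$, while
$d_{\omega'}(x,c_\xi(t))$ is at most the $\omega'$-length of
$c_\xi|_{[0,t]}$. Thus
$v(x,c_\xi(t))\leq\int_0^t(|\dot c_\xi(s)|_{\omega'}-1)\,ds$, and by
Cauchy-Schwarz,
$$
v_+(x,c_\xi(t))^2\leq D\int_0^D\bigl(|\dot c_\xi(s)|_{\omega'}-1\bigr)^2ds.
$$
Integrating in polar coordinates about $x$, and then over $x$, we obtain
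$$
\int_X\int_Xv_+^2\,\omega^n(y)\,\omega^n(x)
\leq\cJ_0D^2\int_0^D\int_{SX}
\bigl(|\dot c_\xi(s)|_{\omega'}-1\bigr)^2\,d\nu(\xi)\,ds.
$$
By Liouville's theorem the integral over $SX$ does not depend on $s$, and by
Lemma \ref{lem:moment} it is at most $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Below, $c_1$ and $C_1$ are positive constants depending only on
$X,\theta,p,K,\Lambda$. Fix $x,y\in X$ and $0<r\leq1$, and let
$U=B_\theta(x,r)\times B_\theta(y,r)$. Since $\theta$ is a fixed smooth
metric, Lemma \ref{lem:density} gives
$(\omega^n\otimes\omega^n)(U)\geq c_1r^{4n}$. By Lemma \ref{lem:average},
there is therefore a pair $(x',y')\in U$ with
$$
v(x',y')\leq C_1r^{-2n}q^{1/2}.
$$
The triangle inequality and \eqref{holder}, applied to both $\omega$ and
$\omega'$, now yield
$$
v(x,y)\leq v(x',y')+4Hr^\beta\leq C_1r^{-2n}q^{1/2}+4Hr^\beta.
$$
If $q=0$, we let $r\to0$. Otherwise we take
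$r=(q/2)^{1/(4n+2\beta)}\leq1$, for which the right side equals
$(\sqrt2\,C_1+4H)r^\beta$. In both cases \eqref{main} holds with
\[
C=\sqrt2\,C_1+4H,\qquad\gamma=\frac{\beta}{4n+2\beta}.\qedhere
\]
\end{proof}

\end{document}
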